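\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\epsn}{{\varepsilon_n}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Et}{\widetilde{\mathcal{E}}}
\newcommand{\Ht}{\widetilde{H}^1(0,+\infty)}
\newcommand{\pk}{\phi_\kappa}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of the quasistatic limit in debonding]{A short proof of the quasistatic limit for the damped debonding of a thin film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
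We consider the one-dimensional debonding model in which a damped wave equation is coupled with Griffith's criterion. F.~Riva proved that, as inertia and viscosity vanish, its solutions converge at all positive times to a quasistatic evolution, and he determined the jump of the front at time zero. We give a short proof of this theorem under the same assumptions. Integration along a single characteristic shows that the viscous dissipation controls the distance from equilibrium, in the film and at both of its ends. The energy balance then gives one inequality from which both the convergence and the size of the jump follow.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A brittle body under slow loading is usually described by a quasistatic evolution, in which inertia is dropped. To justify this description one has to show that the solutions of the equations of motion approach it as the loading rate tends to zero. This is the quasistatic limit problem; see \cite{ScilSol} for damped systems in finite dimension. In Griffith's theory a standard test case is the peeling of a thin film, which is discussed in \cite{BurrKell}, \cite{DMC}, \cite{Fre} and was given a rigorous formulation in \cite{DMLN}. Lazzaroni and Nardini \cite{LazNar} showed that without damping the limit need not be quasistatic. The damped model is well posed by \cite{RivCont} and \cite{RivNar}, and Riva \cite{Riv} proved that its limit is quasistatic after a possible initial jump, whose size he identified. Later works such as \cite{LMRS} and \cite{MRT} formulate dynamic and quasistatic debonding in higher dimension, but we know of no other proof of Riva's theorem. Our purpose is to give a short one.

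In the model, the detached part of the film occupies the interval $(0,\ell(t))$. Its vertical displacement is prescribed at $x=0$ and vanishes at the front $x=\ell(t)$. If time is measured on the scale of the loading, the displacement solves
\begin{equation}\label{rescaled}
\begin{cases}
\eps^2u^\eps_{tt}-u^\eps_{xx}+\nu\eps u^\eps_t=0, & t>0,\ 0<x<\ell^\eps(t),\\
u^\eps(t,0)=w^\eps(t),\quad u^\eps(t,\ell^\eps(t))=0, & t>0,\\
u^\eps(0,x)=u^\eps_0(x),\quad u^\eps_t(0,x)=u^\eps_1(x), & 0<x<\ell_0,
\end{cases}
\end{equation}
where $\nu>0$ is the friction coefficient and $\eps>0$ is small. The front $\ell^\eps$ starts from $\ell_0>0$ and advances according to Griffith's criterion. The problem is to find the limit of $(u^\eps,\ell^\eps)$ as $\eps\to0^+$.

The proof in \cite{Riv} uses a representation formula with arbitrarily many reflections, two multiplier identities justified by approximation with $H^2$ solutions, and a Lyapunov functional. A limit front is extracted by Helly's theorem, and the defect measure in its energy balance is shown to be concentrated at $t=0$. The jump is then found by a second analysis, for large times and constant loading.

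None of these steps is needed here. We work in the time scale in which waves have speed one. Along a characteristic running from the loaded end to the front, $u_x-u_t$ has derivative $\nu u_t$, while $u$ has derivative $(u_x-u_t)+2u_t$ and goes from $w$ to $0$. Hence $u_x-u_t$ is close to the static slope $-w/\ell$ on the whole characteristic, \emph{endpoints included}, with an error controlled by the viscous dissipation. This one fact estimates the force at the loaded end, the energy in the interior and the energy release rate at the front. Inserting these estimates in the energy balance, we find that after an initial layer the front can neither lag behind the quasistatic one nor overtake it, up to an explicit error.

The theorem is Riva's, and so are several ingredients that we use: the explicit quasistatic solution, the modified energy and the formula for its derivative, and the comparison with the problem with constant loading. His proof of the stability condition also carries the boundary force to the front along a characteristic and bounds the error by the dissipation. More generally, integrating the one-dimensional wave equation in the space variable is a classical device in control theory, see for instance \cite{FanZua}. What we add is the use of the two Dirichlet conditions to determine the transported quantity (Lemma~\ref{charlemma} and Theorem~\ref{integrated}), and the resulting bound for a single evolution (Proposition~\ref{tracking}). No result of \cite{Riv} is assumed. Like that paper, we take from \cite{RivCont} and \cite{RivNar} the well-posedness of the dynamic problem.

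Section~\ref{sec1} recalls the dynamic model and these two well-posedness results. Section~\ref{sec2} describes the quasistatic evolution. Section~\ref{sec3} contains the estimates along characteristics. In Section~\ref{sec4} we deduce the main result, Theorem~\ref{main}.

\section*{Notations}

A dot denotes the derivative of a function of one variable, $a_+:=\max\{a,0\}$, and $\Vert\cdot\Vert_p$ is the norm of $L^p(0,+\infty)$. The space $\Ht$ consists of the functions which are in $H^1(0,T)$ for all $T>0$. Boundedness and strong or weak convergence in it are meant in each $H^1(0,T)$.

We fix once and for all $\nu>0$, $\ell_0>0$ and a toughness $\kappa\colon[\ell_0,+\infty)\to(0,+\infty)$ which is Lipschitz on bounded intervals. For a continuous function $w$ and for $a\in\R$, $y>0$ we set
\begin{equation*}
\pk(x):=x^2\kappa(x),\qquad m_w(t):=\frac12\max_{[0,t]}w^2,\qquad r[a,y](x):=a\Big(1-\frac xy\Big)_+.
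\end{equation*}
The map $(a,y)\mapsto r[a,y]$ is continuous with values in $H^1(0,+\infty)$.

A \emph{front} is a Lipschitz function $\ell$ on $[0,+\infty)$ with $\ell(0)=\ell_0$ and $0\le\dot\ell<1$ almost everywhere. To a front we associate
\begin{equation*}
\Omega:=\{(t,x)\mid t>0,\ 0<x<\ell(t)\},\qquad \Omega_T:=\Omega\cap\{t<T\},\qquad\varphi(t):=t-\ell(t).
\end{equation*}
Since $0<\dot\varphi\le1$ almost everywhere, $\varphi$ is strictly increasing, and the preimage under $\varphi$ of a null set is a null set.

\section{Dynamic evolutions}\label{sec1}

We call the data $(w,u_0,u_1)$ \emph{admissible} if $w\in\Ht$, $u_0\in H^1(0,\ell_0)$, $u_1\in L^2(0,\ell_0)$, $u_0(0)=w(0)$ and $u_0(\ell_0)=0$. Given such data and a front $\ell$, consider the problem
\begin{equation}\label{wave}
\begin{cases}
u_{tt}-u_{xx}+\nu u_t=0, & \text{in }\Omega,\\
u(t,0)=w(t),\quad u(t,\ell(t))=0, & t>0,\\
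u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & 0<x<\ell_0.
\end{cases}
\end{equation}
Solutions belong to $H^1(\Omega_T)$ for all $T>0$ and are extended by zero for $x>\ell(t)$. The equation is meant in distributions, the conditions on $u$ as traces, and the condition on $u_t$ in $H^{-1}(0,\ell_0)$.

For a solution $u$ we set $b:=u_x-u_t$. Then
\begin{equation}\label{transport}
(\partial_t+\partial_x)b=\nu u_t,\qquad(\partial_t+\partial_x)u=b+2u_t,
\end{equation}
and both right-hand sides are in $L^2(\Omega_T)$. In the coordinates $(\xi,x)=(t-x,x)$ the operator $\partial_t+\partial_x$ is the partial derivative in $x$. Therefore $u$ and $b$ have representatives which are absolutely continuous, up to the boundary, on almost every characteristic $t-x=\xi$, and which satisfy \eqref{transport} there as ordinary differential equations. We always use these representatives. In particular $b(t,0)$ and $b(t,\ell(t))$ are defined for a.e.\ $t>0$.

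The same holds for $u_x+u_t$ on the lines $t+x=\text{const}$. Hence $u_x(\cdot,x)$ and $u_t(\cdot,x)$ have limits in $L^2_{\rm loc}(0,+\infty)$ as $x\to0^+$. The first limit is the boundary force $u_x(\cdot,0)$. The second is $\dot w$, because $u(\cdot,x)\to w$. Thus
\begin{equation}\label{force}
u_x(t,0)=b(t,0)+\dot w(t),\quad\text{for a.e. }t>0.
\end{equation}
The dynamic energy release rate at speed $\alpha\in[0,1)$ is
\begin{equation}\label{G}
G_\alpha(t)=\frac12\,\frac{1-\alpha}{1+\alpha}\,b(t,\ell(t))^2.
\end{equation}

\begin{rmk}
These are the quantities used in \cite{RivCont}, \cite{Riv} and \cite{RivNar}. As recalled in \cite[Section~1]{RivCont}, there one has $G_\alpha=\frac{1-\alpha}{1+\alpha}G_0$, where
\begin{equation*}
G_0(t)=\frac12\Big[\dot u_0(\ell(t)-t)-u_1(\ell(t)-t)+\nu\int_0^tu_t(\tau,\tau-t+\ell(t))\d\tau\Big]^2
\end{equation*}
for small $t$, and later times are reached by restarting the problem. By the first equation in \eqref{transport} the bracket equals $b(t,\ell(t))$. Likewise, the formula given there for the boundary force is the one obtained by integrating the equation for $u_x+u_t$.
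\end{rmk}

\begin{defi}
A \textbf{dynamic evolution} with data $(w,u_0,u_1)$ is a pair $(u,\ell)$ such that $\ell$ is a front, $u$ solves \eqref{wave}, and Griffith's criterion holds:
\begin{equation}\label{Griffith}
G_{\dot\ell(t)}(t)\le\kappa(\ell(t)),\qquad\big[G_{\dot\ell(t)}(t)-\kappa(\ell(t))\big]\dot\ell(t)=0,\qquad\text{for a.e. }t>0.
\end{equation}
\end{defi}

The internal energy and the viscous dissipation are
\begin{equation*}
\E(t):=\frac12\int_0^{\ell(t)}\big(u_t(t,x)^2+u_x(t,x)^2\big)\d x,\qquad\A(t):=\nu\iint_{\Omega_t}u_t(\tau,x)^2\d x\d\tau.
\end{equation*}
The next two theorems are the only results about the model that we quote.

\begin{thm}[\textbf{Existence and uniqueness}, \cite{RivNar}]\label{existence}
Admissible data generate exactly one dynamic evolution $(u,\ell)$. The function $u$ is continuous on $\overline\Omega$ and belongs to $C^0([0,+\infty);H^1(0,+\infty))\cap C^1([0,+\infty);L^2(0,+\infty))$. For every $t\ge0$ it satisfies the energy balance
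\begin{equation}\label{balance}
\E(t)+\A(t)+\int_{\ell_0}^{\ell(t)}\kappa(x)\d x=\E(0)-\int_0^t\dot w(\tau)u_x(\tau,0)\d\tau.
\end{equation}
\end{thm}

\begin{thm}[\textbf{Continuous dependence}, \cite{RivCont}]\label{dependence}
If a sequence of admissible data converges strongly in $\Ht\times H^1(0,\ell_0)\times L^2(0,\ell_0)$, then the corresponding fronts converge, uniformly on bounded intervals, to the front generated by the limit data.
\end{thm}

\begin{rmk}[\textbf{Freezing the loading}]\label{freeze}
Given a dynamic evolution and $T>0$, we can apply Theorem~\ref{existence} starting from the state at time $T$, with constant loading $w(T)$. Joining the two pieces gives the dynamic evolution with loading $t\mapsto w(\min\{t,T\})$. It coincides with the original one on $[0,T]$.
\end{rmk}

\section{Quasistatic evolutions}\label{sec2}

At equilibrium, a film with loading $w$ and front $\lambda$ has displacement $r[w,\lambda]$, energy $w^2/(2\lambda)$ and energy release rate $w^2/(2\lambda^2)$. Comparing the last quantity with $\kappa(\lambda)$ amounts to comparing $w^2/2$ with $\pk(\lambda)$.

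\begin{defi}\label{quasidef}
Let $w\in\Ht$ and $\lambda_0\ge\ell_0$. A \textbf{quasistatic evolution} with loading $w$ starting from $\lambda_0$ is a pair $(v,\lambda)$ such that $\lambda$ is absolutely continuous on bounded intervals, $\lambda(0)=\lambda_0$, $v(t,\cdot)=r[w(t),\lambda(t)]$ for every $t\ge0$, and
\begin{equation}\label{quasiGriffith}
\dot\lambda\ge0,\qquad\tfrac12w^2\le\pk(\lambda),\qquad\big(\pk(\lambda)-\tfrac12w^2\big)\dot\lambda=0,\qquad\text{a.e. in }(0,+\infty).
\end{equation}
\end{defi}

We label the conditions on the toughness as in \cite{Riv}:
\begin{itemize}
\item[(K0)] $\int_{\ell_0}^{+\infty}\kappa(x)\d x=+\infty$;
\item[(K1)] $\pk$ is nondecreasing;
\item[(K2)] $\pk$ is strictly increasing;
\item[(K3)] (K2) holds and $\dot\phi_\kappa>0$ almost everywhere.
\end{itemize}
If $\pk$ is bounded, then $\kappa$ is integrable. So under (K0) and (K2) the function $\pk$ is a homeomorphism of $[\ell_0,+\infty)$ onto $[\pk(\ell_0),+\infty)$.

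For $\ell_0\le y_0\le y$ and $\mu\ge0$ we introduce the continuous function
\begin{equation*}
\Delta(y_0,y,\mu):=\big(\mu-\pk(y)\big)_++\int_{y_0}^y\big(\pk(x)-\mu\big)_+\d x.
\end{equation*}
Think of a front which has moved from $y_0$ to $y$, and of $\mu$ as the largest value taken by $w^2/2$. The first term is positive if the front has not gone far enough, and the second if it has gone too far.

\begin{lemma}\label{Deltazero}
If $\Delta(y_0,y,\mu)=0$, then $\pk(y)=\max\{\mu,\pk(y_0)\}$.
\end{lemma}
\begin{proof}
We have $\pk(y)\ge\mu$, which settles the case $y=y_0$. If $y>y_0$, then $\pk\le\mu$ on $[y_0,y]$ by continuity, and so $\pk(y)=\mu\ge\pk(y_0)$.
\end{proof}

The next proposition is proved in \cite[Section~2]{Riv} by means of energetic evolutions. We give a direct argument.

\begin{prop}\label{quasiprop}
Assume (K0) and (K3). Let $w\in\Ht$ and $\lambda_0\ge\ell_0$ satisfy $\frac12w(0)^2\le\pk(\lambda_0)$. Then there is exactly one quasistatic evolution with loading $w$ starting from $\lambda_0$, and its front is
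\begin{equation}\label{formula}
\lambda(t)=\pk^{-1}\big(\max\{m_w(t),\pk(\lambda_0)\}\big).
\end{equation}
\end{prop}
\begin{proof}
For any quasistatic evolution, \eqref{quasiGriffith} and the monotonicity of $\pk\circ\lambda$ give $\pk(\lambda(t))\ge m_w(t)$, and also
\begin{equation*}
\int_{\lambda_0}^{\lambda(t)}\big(\pk(x)-m_w(t)\big)_+\d x\le\int_0^t\big(\pk(\lambda)-\tfrac12w^2\big)\dot\lambda\d\tau=0.
\end{equation*}
So \eqref{formula} follows from Lemma~\ref{Deltazero}.

Conversely, define $\lambda$ by \eqref{formula}. By (K3) the continuous increasing function $\pk^{-1}$ maps null sets to null sets, hence it is locally absolutely continuous. Moreover $0\le m_w(t)-m_w(s)\le\int_s^t|w\dot w|\d\tau$ for $s\le t$. Thus $\lambda$ is a composition of nondecreasing locally absolutely continuous functions, and so it has these two properties as well. Clearly $\lambda(0)=\lambda_0$ and $\frac12w^2\le\pk(\lambda)$. If this inequality is strict at some time, then by continuity of $w$ the maximum in \eqref{formula} is constant near that time. This gives the last condition in \eqref{quasiGriffith}.
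\end{proof}

\section{Energy estimates}\label{sec3}

Throughout this section we assume (K0), and we consider one dynamic evolution $(u,\ell)$ whose data satisfy, for some $M>0$:
\begin{itemize}
\item[(B)] $w$ is constant for large times, and $\E(0)+\Vert w\Vert_\infty+\Vert\dot w\Vert_1+\Vert\dot w\Vert_2\le M$.
\end{itemize}
The letter $C$ denotes constants which depend only on $M$, $\nu$, $\ell_0$ and $\kappa$. In particular they do not depend on the time at which $w$ becomes constant.

The left-hand side of \eqref{balance} is continuous and eventually constant, so
\begin{equation*}
S:=\sup_{t\ge0}\Big(\E(t)+\A(t)+\int_{\ell_0}^{\ell(t)}\kappa(x)\d x\Big)<+\infty.
\end{equation*}
By (K0) the front is then bounded, and $\varphi(t)\to+\infty$ as $t\to+\infty$. Hence for each $\xi>0$ the characteristic $x\mapsto(\xi+x,x)$ stays in $\Omega$ until it meets the front, at time $\varphi^{-1}(\xi)$. We call $X(\xi)$ the abscissa of the meeting point, so that $X(\xi)=\ell(\xi+X(\xi))\ge\ell_0$, and we set
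\begin{equation*}
q(\xi):=\Big(\int_0^{X(\xi)}u_t(\xi+x,x)^2\d x\Big)^{1/2}.
\end{equation*}
By Fubini's theorem
\begin{equation}\label{qbound}
\Vert q\Vert_2^2\le\iint_\Omega u_t^2\d x\d t\le\frac S\nu.
\end{equation}
All our estimates come from the following lemma.

\begin{lemma}\label{charlemma}
For a.e.\ $\xi>0$, for every $z\in[\ell_0,X(\xi)]$ and every $x\in[0,z]$,
\begin{equation*}
\Big|b(\xi+x,x)-\frac{u(\xi+z,z)-w(\xi)}z\Big|\le\Big(\nu+\frac2{\ell_0}\Big)\sqrt z\,q(\xi).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\bar b$ be the mean of $y\mapsto b(\xi+y,y)$ on $[0,z]$, and let $J:=\int_0^z|u_t(\xi+y,y)|\d y$. The two equations in \eqref{transport} give, respectively,
\begin{equation*}
|b(\xi+x,x)-\bar b|\le\nu J,\qquad|u(\xi+z,z)-w(\xi)-z\bar b|\le2J.
\end{equation*}
The claim follows because $J\le\sqrt z\,q(\xi)$ and $z\ge\ell_0$.
\end{proof}

The choice $z=\ell_0$ yields the a priori bound.

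\begin{prop}\label{apriori}
We have $S\le C$. Consequently $\ell\le L$ on $[0,+\infty)$, for a constant $L$ depending only on $M$, $\nu$, $\ell_0$ and $\kappa$.
\end{prop}
\begin{proof}
For every $t$ we have $|u(t,\ell_0)|\le|w(t)|+\sqrt{2\ell_0\E(t)}\le M+\sqrt{2\ell_0S}$. So \eqref{force} and Lemma~\ref{charlemma}, with $z=\ell_0$ and $x=0$, give
\begin{equation*}
|u_x(\xi,0)|\le|\dot w(\xi)|+C(1+\sqrt S)+Cq(\xi),\quad\text{for a.e. }\xi>0.
\end{equation*}
Inserting this in \eqref{balance} and using \eqref{qbound}, we get
\begin{equation*}
S\le\E(0)+\Vert\dot w\Vert_2^2+C(1+\sqrt S)\Vert\dot w\Vert_1+C\Vert\dot w\Vert_2\Vert q\Vert_2\le C(1+\sqrt S).
\end{equation*}
Since $S$ is finite, $S\le C$. The bound on $\ell$ follows from (K0).
\end{proof}

We measure the distance from a stable equilibrium by three functions of time. The first is the modified energy
\begin{equation}\label{modified}
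\Et(t):=\frac12\int_0^{\ell(t)}\Big[u_t(t,x)^2+\Big(u_x(t,x)+\frac{w(t)}{\ell(t)}\Big)^2\Big]\d x=\E(t)-\frac{w(t)^2}{2\ell(t)},
\end{equation}
where the equality holds because $\int_0^{\ell(t)}u_x(t,x)\d x=-w(t)$. The other two are the error in the boundary force and the defect in the static stability condition:
\begin{equation*}
p(t):=u_x(t,0)+\frac{w(t)}{\ell(t)},\qquad g(t):=\Big(\frac12w(t)^2-\pk(\ell(t))\Big)_+.
\end{equation*}
The choice $z=X(\xi)$ in Lemma~\ref{charlemma} controls all three on the whole half-line.

\begin{thm}\label{integrated}
Assume (K0) and (B). Then
\begin{equation*}
\int_0^{+\infty}\big(\Et(t)+p(t)^2+g(t)^2\big)\d t\le C.
\end{equation*}
\end{thm}
\begin{proof}
Set
\begin{equation*}
\theta(\xi):=q(\xi)+\int_\xi^{\xi+L}\big(|\dot w(\tau)|+\dot\ell(\tau)\big)\d\tau.
\end{equation*}
Since $0\le\dot\ell\le1$, we have $\Vert\dot\ell\Vert_2^2\le\Vert\dot\ell\Vert_1\le L$. By \eqref{qbound} and Proposition~\ref{apriori} it follows that
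\begin{equation*}
\Vert\theta\Vert_2\le\Vert q\Vert_2+L\big(\Vert\dot w\Vert_2+\Vert\dot\ell\Vert_2\big)\le C.
\end{equation*}
Let $0\le x\le X(\xi)$ and $t=\xi+x$. As $u$ vanishes on the front, Lemma~\ref{charlemma} with $z=X(\xi)$ gives $|b(t,x)+w(\xi)/X(\xi)|\le Cq(\xi)$. Furthermore
\begin{equation*}
\Big|\frac{w(t)}{\ell(t)}-\frac{w(\xi)}{X(\xi)}\Big|\le\frac{|w(t)-w(\xi)|}{\ell_0}+M\,\frac{\ell(\xi+X(\xi))-\ell(t)}{\ell_0^2},
\end{equation*}
and the times appearing here lie in $[\xi,\xi+L]$. Thus, for a.e.\ $\xi>0$,
\begin{equation}\label{key}
\Big|b(t,x)+\frac{w(t)}{\ell(t)}\Big|\le C\theta(\xi),\quad\text{whenever }0\le x\le X(\xi)\text{ and }t=\xi+x.
\end{equation}
We use \eqref{key} in three places.

\emph{At the loaded end.} Taking $x=0$ and recalling \eqref{force}, we get $|p|\le|\dot w|+C\theta$ almost everywhere. Hence $\Vert p\Vert_2\le C$.

\emph{In the interior.} If $t>L$, then $t-x>0$ for all $x\in[0,\ell(t)]$. Since $u_x=b+u_t$, for a.e.\ $t>L$ we obtain
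\begin{equation*}
\Et(t)\le\frac32\int_0^{\ell(t)}u_t(t,x)^2\d x+C\int_0^L\theta(t-x)^2\d x.
\end{equation*}
The integral of the right-hand side over $(L,+\infty)$ is at most $3S/(2\nu)+CL\Vert\theta\Vert_2^2$. On $[0,L]$ we simply use $\Et\le\E\le S$. Hence $\Vert\Et\Vert_1\le C$.

\emph{At the front.} We have $\dot\varphi^2=(1-\dot\ell)^2\le(1-\dot\ell)/(1+\dot\ell)$, so \eqref{G} and \eqref{Griffith} imply
\begin{equation*}
\dot\varphi(t)\,|b(t,\ell(t))|\le\sqrt{2\kappa(\ell(t))},\quad\text{for a.e. }t>0.
\end{equation*}
For a.e.\ $t>L$ we may apply \eqref{key} with $\xi=\varphi(t)$ and $x=\ell(t)$. This gives
\begin{equation*}
\frac{|w|}\ell=\dot\varphi\,\frac{|w|}\ell+\dot\ell\,\frac{|w|}\ell\le\sqrt{2\kappa(\ell)}+C\big(\dot\varphi\,\theta(\varphi)+\dot\ell\,\big),\quad\text{a.e. in }(L,+\infty).
\end{equation*}
Since $(a^2-c^2)_+\le2a(a-c)_+$ for $a,c\ge0$, we deduce
\begin{equation*}
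g=\frac{\ell^2}2\Big(\frac{w^2}{\ell^2}-2\kappa(\ell)\Big)_+\le C\big(\dot\varphi\,\theta(\varphi)+\dot\ell\,\big),\quad\text{a.e. in }(L,+\infty).
\end{equation*}
Because $\dot\varphi^2\le\dot\varphi$, a change of variable shows that $\int_L^{+\infty}\dot\varphi^2\,\theta(\varphi)^2\d t\le\Vert\theta\Vert_2^2$. On $[0,L]$ we have $g\le M^2/2$. Hence $\Vert g\Vert_2\le C$.
\end{proof}

\section{Quasistatic limit}\label{sec4}

We first turn Theorem~\ref{integrated} into a bound which is pointwise in time, still for a single evolution. We then apply it to the solutions of \eqref{rescaled}.

\subsection{The evolution after the initial layer}
The monotonicity of $\pk$ enters the analysis of dynamic evolutions only at this point.

\begin{prop}\label{tracking}
Assume (K0), (K1) and (B). Then for every $R\ge1$ and every $t\ge2R$,
\begin{equation}\label{trackingest}
\Et(t)+\Delta\big(\ell(2R),\ell(t),m_w(t)\big)\le C\Big(\frac1{\sqrt R}+\sqrt R\,\Vert\dot w\Vert_2\Big),
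\end{equation}
where $C$ depends only on $M$, $\nu$, $\ell_0$ and $\kappa$.
\end{prop}
\begin{proof}
Set $\delta:=R^{-1/2}+R^{1/2}\Vert\dot w\Vert_2$. By Theorem~\ref{integrated}, every interval of length $R$ in $[0,+\infty)$ contains a time $s$ with $\Et(s)+g(s)^2\le C/R$. At such a time
\begin{equation}\label{goodtime}
\Et(s)+g(s)\le C\delta.
\end{equation}

\emph{The front does not lag behind.} Let $t\ge R$ and $\tau\in[0,t]$. Take an interval of length $R$ in $[0,t]$ which contains $\tau$, and a time $s$ in it which satisfies \eqref{goodtime}. By the Cauchy--Schwarz inequality and (K1),
\begin{equation*}
\tfrac12w(\tau)^2\le\tfrac12w(s)^2+M\sqrt R\,\Vert\dot w\Vert_2\le\pk(\ell(s))+C\delta\le\pk(\ell(t))+C\delta.
\end{equation*}
Taking the maximum over $\tau$, we obtain
\begin{equation}\label{lag}
g(t)\le\big(m_w(t)-\pk(\ell(t))\big)_+\le C\delta,\quad\text{for every }t\ge R.
\end{equation}

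\emph{The front does not go too far.} By \eqref{balance} and \eqref{modified} the function $\Et$ is locally absolutely continuous, and almost everywhere
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\big(\Et+\A\big)+\Big(\pk(\ell)-\frac12w^2\Big)\frac{\dot\ell}{\ell^2}=-\dot w\,p.
\end{equation*}
Let $t\ge2R$, choose $s\in[R,2R]$ satisfying \eqref{goodtime}, and integrate over $[s,t]$. Since $\A$ is nondecreasing and $g$ is the negative part of $\pk(\ell)-\frac12w^2$, we find
\begin{equation}\label{overshoot}
\Et(t)+\int_s^t\Big(\pk(\ell)-\frac12w^2\Big)_+\frac{\dot\ell}{\ell^2}\d\tau\le\Et(s)+\Vert\dot w\Vert_2\Vert p\Vert_2+\int_s^tg\,\frac{\dot\ell}{\ell^2}\d\tau\le C\delta.
\end{equation}
For the last inequality we used \eqref{goodtime}, Theorem~\ref{integrated}, \eqref{lag} and $\int_s^t\dot\ell/\ell^2\d\tau\le1/\ell_0$. On $[s,t]$ we have $\frac12w^2\le m_w(t)$ and $\ell\le L$. By the substitution $x=\ell(\tau)$, the integral on the left of \eqref{overshoot} is therefore at least
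\begin{equation*}
\frac1{L^2}\int_{\ell(2R)}^{\ell(t)}\big(\pk(x)-m_w(t)\big)_+\d x.
\end{equation*}
Together with \eqref{lag} this proves \eqref{trackingest}.
\end{proof}

\subsection{Convergence and the initial jump}
For each $\eps>0$ let $(w^\eps,u_0^\eps,u_1^\eps)$ be admissible data, and let $(u_\eps,\ell_\eps)$ be the dynamic evolution with data $(w^\eps(\eps\,\cdot),u_0^\eps,\eps u_1^\eps)$. The solution of \eqref{rescaled} coupled with Griffith's criterion is the time-rescaled pair
\begin{equation}\label{scaling}
u^\eps(t,x):=u_\eps(t/\eps,x),\qquad\ell^\eps(t):=\ell_\eps(t/\eps).
\end{equation}
The assumptions on the data, again labelled as in \cite{Riv}, are:
\begin{itemize}
\item[(H2)] the loadings $w^\eps$ are bounded in $\Ht$, and $(u_0^\eps,\eps u_1^\eps)\to(u_0,0)$ strongly in $H^1(0,\ell_0)\times L^2(0,\ell_0)$ as $\eps\to0^+$;
\item[(H3)] the initial data converge as in (H2), and $w^\eps\rightharpoonup w$ in $\Ht$ as $\eps\to0^+$.
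\end{itemize}
Under (H2) there are sequences $\epsn\to0^+$ along which $w^\epsn$ converges weakly in $\Ht$ to some $w$. This convergence is uniform on bounded intervals. In particular $u_0(0)=w(0)$ and $u_0(\ell_0)=0$, so the data $(w(0),u_0,0)$, with constant loading, are admissible.

We can now prove the main theorem of \cite{Riv}.

\begin{thm}\label{main}
Let $\nu>0$ and $\ell_0>0$. Let $\kappa$ be positive and Lipschitz on bounded intervals, and assume (K0), (K3) and (H2). Let $\epsn\to0^+$ be any sequence such that $w^\epsn\rightharpoonup w$ in $\Ht$. Let $(\tilde u,\tilde\ell)$ be the dynamic evolution with data $(w(0),u_0,0)$, and set
\begin{equation*}
\ell_1:=\lim_{t\to+\infty}\tilde\ell(t).
\end{equation*}
Then $\ell_1$ is finite, and there is a unique quasistatic evolution $(v,\lambda)$ with loading $w$ starting from $\ell_1$, given by \eqref{formula} with $\lambda_0=\ell_1$. For every $t>0$, as $n\to+\infty$:
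\begin{itemize}
\item[(a)] $\ell^\epsn(t)\to\lambda(t)$;
\item[(b)] $\epsn u^\epsn_t(t,\cdot)\to0$ strongly in $L^2(0,+\infty)$;
\item[(c)] $u^\epsn(t,\cdot)\to v(t,\cdot)$ strongly in $H^1(0,+\infty)$.
\end{itemize}
Under (H3), these convergences hold for the whole family as $\eps\to0^+$.
\end{thm}
\begin{proof}
The evolution $(\tilde u,\tilde\ell)$ has constant loading, so it satisfies (B). Proposition~\ref{apriori} shows that $\ell_1$ is finite, and \eqref{trackingest} with $t=2R\to+\infty$ gives $\frac12w(0)^2\le\pk(\ell_1)$. Hence Proposition~\ref{quasiprop} provides $(v,\lambda)$.

Fix $t>0$. Let $(\hat u^n,\hat\ell^n)$ be obtained from $(u_\epsn,\ell_\epsn)$ by freezing the loading at time $t/\epsn$, as in Remark~\ref{freeze}. Its loading $W_n(\tau)=w^\epsn(\min\{\epsn\tau,t\})$ satisfies
\begin{gather*}
\Vert W_n\Vert_\infty=\Vert w^\epsn\Vert_{L^\infty(0,t)},\qquad\Vert\dot W_n\Vert_1=\Vert\dot w^\epsn\Vert_{L^1(0,t)},\\
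\Vert\dot W_n\Vert_2=\sqrt\epsn\,\Vert\dot w^\epsn\Vert_{L^2(0,t)}.
\end{gather*}
By (H2), condition (B) thus holds with $M$ independent of $n$. In particular $\ell^\epsn(t)\le L$ for all $n$. Moreover $W_n(0)\to w(0)$ and $\Vert\dot W_n\Vert_2\to0$, so $W_n$ converges strongly in $\Ht$ to the constant $w(0)$. Theorem~\ref{dependence} then gives
\begin{equation}\label{layer}
\hat\ell^n(2R)\to\tilde\ell(2R),\quad\text{for every }R\ge1.
\end{equation}
Set $r_n:=r[w^\epsn(t),\ell^\epsn(t)]$. By \eqref{scaling}, the modified energy of $(\hat u^n,\hat\ell^n)$ at time $t/\epsn$ is
\begin{equation*}
e_n:=\frac12\Vert\epsn u^\epsn_t(t,\cdot)\Vert_2^2+\frac12\Vert u^\epsn_x(t,\cdot)-\dot r_n\Vert_2^2.
\end{equation*}
Whenever $R\ge1$ and $t/\epsn\ge2R$, Proposition~\ref{tracking} at time $t/\epsn$ reads
\begin{equation}\label{final}
e_n+\Delta\big(\hat\ell^n(2R),\ell^\epsn(t),m_{w^\epsn}(t)\big)\le C\Big(\frac1{\sqrt R}+\sqrt{R\epsn}\Big),
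\end{equation}
with $C$ independent of $n$ and $R$.

Let $y$ be a cluster point of the bounded sequence $\ell^\epsn(t)$. We pass to the limit in \eqref{final} with $R$ fixed, using \eqref{layer} and $m_{w^\epsn}(t)\to m_w(t)$. We obtain $y\ge\tilde\ell(2R)$ and
\begin{equation*}
\Delta\big(\tilde\ell(2R),y,m_w(t)\big)\le\frac C{\sqrt R}.
\end{equation*}
Letting $R\to+\infty$ gives $y\ge\ell_1$ and $\Delta(\ell_1,y,m_w(t))=0$. By Lemma~\ref{Deltazero} and \eqref{formula} this means $y=\lambda(t)$, and (a) is proved.

The same two limits in \eqref{final} show that $e_n\to0$, which contains (b). The difference $u^\epsn(t,\cdot)-r_n$ vanishes on $[L,+\infty)$, so by Poincar\'e's inequality it tends to zero in $H^1(0,+\infty)$. By (a) we have $r_n\to r[w(t),\lambda(t)]=v(t,\cdot)$ in the same space, and (c) follows.

Under (H3) the argument applies to every sequence $\epsn\to0^+$, always with the same limit. Hence the whole family converges.
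\end{proof}

\begin{rmk}
Condition (K3) serves only to make $\lambda$ absolutely continuous. Under (K2) in its place, (a), (b) and (c) hold with the same proof, where $\lambda$ is defined by \eqref{formula} with $\lambda_0=\ell_1$ and $v(t,\cdot)=r[w(t),\lambda(t)]$.
\end{rmk}

\begin{rmk}\label{rate}
The argument also gives a rate. Assume only (K0), (K1) and that $(w^\eps,u_0^\eps,\eps u_1^\eps)$ is bounded in $\Ht\times H^1(0,\ell_0)\times L^2(0,\ell_0)$. Freeze the loading at time $T/\eps$ and take $R=\eps^{-1/2}$ in \eqref{trackingest}. For $\eps\le1$ and $2\sqrt\eps\le t\le T$ this yields
\begin{equation*}
\Vert\eps u^\eps_t(t,\cdot)\Vert_2^2+\big\Vert u^\eps(t,\cdot)-r[w^\eps(t),\ell^\eps(t)]\big\Vert_{H^1(0,+\infty)}^2\le C_T\,\eps^{1/4},
\end{equation*}
with $C_T$ independent of $\eps$ and $t$. We do not claim that the exponent is optimal.
\end{rmk}

\section{Conclusions}

The quasistatic limit of the damped debonding model follows from the two equations \eqref{transport}, the inequality in Griffith's criterion and the energy balance. Friction is used only through the bound \eqref{qbound} on $\iint_\Omega u_t^2$. That bound is lost for $\nu=0$, where the result is false in general by \cite{LazNar}. The initial jump needs no separate analysis: the constant in \eqref{trackingest} is uniform in $\eps$, so continuous dependence on bounded time intervals is enough to identify it.

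Theorem~\ref{integrated} does not require $\pk$ to be monotone. It may therefore be useful for toughnesses which violate (K1), where jumps of the front are expected at positive times as well. We have not pursued this case.

\end{document}
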